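\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{main}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\Hcb}{\mathrm{H}_{\mathrm{cb}}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\scl}{\operatorname{sc}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Vanishing Moduli for Unitary Representations of Automorphism Groups of Regular Trees}
\author{Claude}
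\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be the automorphism group of a regular tree. Zhao proved that the continuous bounded cohomology of $G$ with irreducible unitary coefficients vanishes in all degrees $n\geq3$. We study the best constant $\kappa$ such that every bounded $n$-cocycle $c$ has a primitive of norm at most $\kappa\norm c$. For irreducible representations, on Hilbert spaces or on dual Banach spaces, $\kappa$ is bounded in terms of $n$ alone. For unitary representations of depth at most $R$, its largest value has order $\sqrt{\log R}$ in degree $3$, $\sqrt{\log\log R}$ in degree $4$, and $\log\log\log R/\log\log\log\log R$ in degree $5$. In every higher degree we determine it up to a factor of its own logarithm.
\end{abstract}

\section{Introduction}

Let $T$ be the $(q+1)$-regular tree, $q\geq2$, and let $G=\aut(T)$. Zhao \cite{Zha25} computed $\Hcb^n(G,\mathcal H_\pi)$ for every irreducible unitary representation $\pi$ and every $n\geq1$. It is one-dimensional in degree two for an explicit sequence of cuspidal representations, and zero in all other cases. The proof uses Ol'shanski's classification \cite{Ol77}. In the cuspidal case it bounds primitives in terms of the number of minimal trees through a vertex, which is unbounded as $\pi$ varies.

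In this paper we strengthen the vanishing in degrees $n\geq3$. We ask how large the primitives have to be, and we allow representations that are reducible or not unitary.

A \textbf{dual module} $E$ is the dual of a Banach space on which $G$ acts continuously by isometries. It is \textbf{irreducible} if it is non-zero and its only weak*-closed invariant subspaces are $0$ and $E$. Unitary representations are dual modules, with the usual notion of irreducibility. Since $G$ acts properly on the vertices of $T$, the bounded alternating $G$-equivariant maps $T^{*+1}\to E$ compute $\Hcb^*(G,E)$ (\cite{Mon01}, Theorem 7.4.5). We write $G(S)$ for the point-wise stabilizer of a subtree $S$.

\begin{defn}
The \textbf{vanishing modulus} $\kappa_n(E)$ is the least $\kappa\in[0,\infty]$ such that every $n$-cocycle $c$ of this complex has a primitive of norm at most $\kappa\norm c$. The module $E$ has \textbf{depth at most $R$} if the subspaces $E^{G(S)}$ with $\diam S\leq R$ span a weak*-dense subspace.
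\end{defn}

By the open mapping theorem, $\Hcb^n(G,E)=0$ if and only if $\kappa_n(E)<\infty$. Put $\lg x=\log_2(1+x)$, and let $\lg^{(k)}$ be its $k$-fold iterate. The constants implied by $\lesssim$ and $\asymp$ depend only on the degree. In particular they do not depend on $q$.

\begin{main}
Let $n\geq3$. Every irreducible dual module $E$ satisfies $\kappa_n(E)\lesssim1$.

Let $K_n(R)$ be the supremum of $\kappa_n$ over all unitary representations of depth at most $R$. For large $R$,
$$K_3(R)\asymp\sqrt{\lg R},\qquad K_4(R)\asymp\sqrt{\lg^{(2)}R},\qquad K_5(R)\asymp\frac{\lg^{(3)}R}{\lg^{(4)}R},$$
and for $n\geq6$,
$$\frac{\lg^{(n-2)}R}{\lg^{(n-1)}R}\lesssim K_n(R)\lesssim\lg^{(n-2)}R.$$
\end{main}

Thus $K_n(R)=(\lg^{(n-2)}R)^{\theta+o(1)}$ in every degree, where $\theta=1/2$ for $n=3,4$ and $\theta=1$ for $n\geq5$. In degrees $3$ and $4$ the obstructions coming from different scales are essentially orthogonal. From degree $5$ on they can be made to point in the same direction. We have not been able to close the remaining factor $\lg^{(n-1)}R$ for $n\geq6$. Degrees $1$ and $2$ are not considered here.

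The Main Theorem is the combination of the following three results.

\begin{mainthm}\label{thm:A}
Let $n\geq3$ and let $0\leq r\leq R$ be integers. Let $E$ be a dual module of depth at most $R$ such that $E^{G(S)}=0$ whenever $\diam S<r$. Then
$$\kappa_n(E)\lesssim\lg^{(n-2)}\frac{R+1}{r+1}.$$
If $E$ is irreducible, then $\kappa_n(E)\lesssim1$, and in particular $\Hcb^n(G,E)=0$.
\end{mainthm}

The proof uses no classification. Outside the unitary setting a classification cannot be taken for granted: Monod \cite{Mon26} constructed irreducible Banach representations of $G$ that are not admissible. Some hypothesis on $E$ is needed, since by Monod and Zhou (\cite{MZ26}, Theorem A) every non-amenable locally compact group has non-zero bounded cohomology with suitable dual coefficients in each degree.

For unitary representations, Theorem \ref{thm:A} can be improved in the first three degrees.

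\begin{mainthm}\label{thm:B}
Let $E$ be a unitary representation of depth at most $R\geq1$. Then
$$\kappa_3(E)\lesssim\sqrt{\lg R},\qquad\kappa_4(E)\lesssim\sqrt{\lg^{(2)}R},\qquad\kappa_5(E)\lesssim\lg^{(3)}R/\lg^{(4)}R.$$
\end{mainthm}

Let $\cP_k$ be the set of oriented geodesic paths of length $k$ in $T$. The representations $\ell^2(\cP_k)$ carry the $2$-cocycles of Monod and Shalom \cite{MS04}.

\begin{mainthm}\label{thm:C}
For $n\geq3$ and large $R$ there is a finite direct sum $E$ of representations $\ell^2(\cP_k)$, $k\leq R$, such that
$$\kappa_n(E)\gtrsim\begin{cases}\sqrt{\lg^{(n-2)}R}&\text{if }n=3,4,\\[2pt] \lg^{(n-2)}R/\lg^{(n-1)}R&\text{if }n\geq5.\end{cases}$$
\end{mainthm}

We mention the sources of the ideas used below. The vanishing modulus is due to Monod and Nariman \cite{MN23}, and is dual to the uniform boundary condition of Matsumoto and Morita \cite{MM85}. The reduction to one geodesic is the aligned complex of Bucher and Monod \cite{BM19}. Lemma \ref{lem:proj} rests on Tits' independence property, as in \cite{Ol77}, and the projections $\Pi_{s,t}$ of Section \ref{sec:fam} imitate the theory of new vectors \cite{Cas73}. Growth estimates for primitives of bounded $3$-cocycles on free groups appear in \cite{Bra26}, Lemma 4. Proposition \ref{prop:up} is modelled on the stepping-up lemma of Ramsey theory \cite{EHR65}. The balancing in Proposition \ref{prop:low} is familiar from data structures for partial sums \cite{Yao85}.

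\medbreak
\noindent\textbf{Outline of the paper.} Section \ref{sec:prelim} moves the problem to a geodesic. Section \ref{sec:A} proves Theorem \ref{thm:A}. Section \ref{sec:fam} translates the unitary case into a finite problem about families of real cocycles on intervals. Section \ref{sec:step} relates consecutive degrees of that problem. Section \ref{sec:BC} solves it in low degrees and proves Theorems \ref{thm:B} and \ref{thm:C}.

\section{Notations and Preliminaries}\label{sec:prelim}

\subsection{Chains}

We write $\sC_*(X)$ for the alternating real chains of the full simplex on a set $X$, with the $\ell^1$-norm. Cochains are alternating and are viewed as linear maps on chains, so that $df=f\partial$. If $X$ is ordered, $[\sigma]$ is the interval $[\min\sigma,\max\sigma]$.

A linear map is \textbf{controlled} if its norm is bounded in terms of the degrees involved. An augmented complex is \textbf{contractible} if it has a controlled contracting homotopy. For instance a cone with apex $x$ is contracted by $z\mapsto x*z$. A self-map $\rho$ of the vertices of a simplicial complex is \textbf{contiguous} to the identity if $\sigma\cup\rho(\sigma)$ is a simplex for every simplex $\sigma$. The prism operator is then a controlled homotopy between the two.

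\begin{lem}[Acyclic carriers]\label{lem:carrier}
Let $F$ be an augmented complex with a basis, the $\ell^1$-norm and a controlled differential. To each basis element $e$ assign a contractible subcomplex $F'(e)$ of a normed augmented complex $F'$, such that $F'(e')\subset F'(e)$ whenever $e'$ occurs in $\partial e$. Then there is a controlled augmentation-preserving chain map $\phi$ with $\phi e\in F'(e)$. Any two such maps are joined by a controlled homotopy $D$ with $De\in F'(e)$.
\end{lem}
\begin{proof}
If $s_e$ contracts $F'(e)$, set inductively $\phi e=s_e\phi\partial e$ and $De=s_e(\phi e-\phi'e-D\partial e)$.
\end{proof}

We will often use the following identity. If $1-\phi=\partial D+D\partial$, if $c$ is a cocycle, and if $u$ is a primitive of $c$ on a subcomplex containing the image of $\phi$, then
\begin{equation}\label{eq:transfer}
c=d(u\phi+cD).
\end{equation}
We also need the barycentric subdivision, which is the chain map
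\begin{equation}\label{eq:sd}
(a_0,\dots,a_k)\longmapsto\sum_{\pi\in\mathrm{Sym}(k+1)}\sgn(\pi)\,(A_0^\pi,\dots,A_k^\pi),\qquad A_i^\pi=\{a_{\pi(0)},\dots,a_{\pi(i)}\}.
\end{equation}

\subsection{Reduction to a Geodesic}

Fix a geodesic $L$ in $T$, identify it with $\Z$, and let $W$ be its set-wise stabilizer. For a dual module $E$ and an interval $I\subset\Z$, put $E_I=E^{G(I)}$. A \textbf{line cochain} is a bounded cochain $f$ on $\Z$, or on a subset of $\Z$, with $f(\sigma)\in E_{[\sigma]}$ for all $\sigma$. Primitives of line cocycles are always required to be line cochains. Let $\kappa^L_n(E)$ be the vanishing modulus of the complex of $W$-equivariant line cochains.

\begin{lem}\label{lem:line}
We have $\kappa_n^L(E)\lesssim\kappa_n(E)\lesssim1+\kappa_n^L(E)$. If an equivariant line cocycle has a primitive, then it has an equivariant primitive of no greater norm.
\end{lem}
\begin{proof}
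For a subtree $S$, let $\sA_*(S)\subset\sC_*(S)$ be spanned by the simplices that lie on a geodesic. Suppose that $S$ is the convex hull of a $k$-simplex, so that it has at most $k+1$ leaves. Collapsing the segment from a leaf to the nearest branch point is contiguous to the identity in $\sA_*(S)$. After at most $k$ such steps $S$ is a segment. Hence $\sA_*(S)$ is contractible.

Lemma \ref{lem:carrier} now gives a controlled chain map $\phi:\sC_*(T)\to\sA_*(T)$ and a controlled homotopy $D$ to the identity, both supported in convex hulls. In the induction we may take $\phi$ to be the identity on $\sA_*(T)$. We make $\phi$ and $D$ equivariant by defining them on one simplex in each orbit and averaging over its stabilizer, which acts on the hull through a finite group. A cocycle $c$ on $\sA_*(T)$ extends to the cocycle $c\phi$, and primitives extend by (\ref{eq:transfer}).

Every segment can be moved into $L$, and every isometry between segments of $L$ is induced by an element of $W$. So restriction identifies the bounded equivariant cochains on $\sA_*(T)$ with the equivariant line cochains. This gives both inequalities. For the last assertion, take a weak* average over the amenable group $W/G(L)$, which is infinite dihedral.
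\end{proof}

\subsection{Projections}

Averaging over a compact subgroup is a weak*-continuous projection of norm at most one onto its fixed vectors. Let $P_L$, $P_a^+$ and $P_b^-$ be these projections for $G(L)$, $G([a,\infty))$ and $G((-\infty,b])$. Let $E_a^+$ and $E_b^-$ be the images of the last two. For $a<b$ put
$$Q_{[a,b]}=(1-P_a^+)(1-P_b^-)P_L.$$

\begin{lem}\label{lem:proj}
Let $a<b$. Then $P_a^+$ and $P_b^-$ commute, and $E_a^+\cap E_b^-=E_{[a,b]}$. If $E$ has depth at most $R$ and $b-a>R$, then $Q_{[a,b]}=0$.
\end{lem}
\begin{proof}
An automorphism fixing an edge point-wise is the product of its parts on the two sides of the edge. Applied to $\{b-1,b\}$, this gives
$$G([a,b])=G((-\infty,b])\,G([a,\infty)),\qquad G((-\infty,b])=G(L)\,U,$$
where $U$ is the point-wise stabilizer of the half-tree on the side of $b-1$. If a compact group is a product of two closed subgroups, its Haar measure is the convolution of theirs, in either order. The first two assertions follow.

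Let $v\in E^{G(S)}$ with $\diam S<b-a$. The projection of $S$ to $L$ lies in $(-\infty,b-1]$ or in $[a+1,\infty)$. In the first case $U$ fixes $v$, so $P_b^-v=P_Lv$ and $Q_{[a,b]}v=0$. The second case is symmetric. We conclude by weak*-density.
\end{proof}

Let $c$ be an equivariant line cocycle of degree $n\geq3$ with $\norm c\leq1$. Choose translation-invariant means $\mathfrak m_\pm$ on $\Z$ concentrated at $\pm\infty$, and form the weak* averages
$$u^\pm(\sigma)=\int c(a,\sigma)\,d\mathfrak m_\pm(a),\qquad y(\tau)=\iint c(a,b,\tau)\,d\mathfrak m_+(b)\,d\mathfrak m_-(a).$$
These cochains have values in $E^{G(L)}$, have norm at most one, and are equivariant under translations. They satisfy
\begin{equation}\label{eq:cones}
du^\pm=c,\qquad dy=u^--u^+,\qquad u^-(\sigma)\in E^-_{\max\sigma},\qquad u^+(\sigma)\in E^+_{\min\sigma}.
\end{equation}

\begin{lem}\label{lem:split}
Let $y'$ be an $(n-2)$-cochain on $\Lambda\subset\Z$ with values in $E^{G(L)}$. Suppose that $dy'=dy$ on $\Lambda$ and that $Q_{[\tau]}y'(\tau)=0$ for all $\tau$. Then $c$ has a primitive on $\Lambda$ of norm at most $1+n\norm{y'}$.
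\end{lem}
\begin{proof}
Put $y^-(\tau)=P^-_{\max\tau}y'(\tau)$ and $y^+=y'-y^-$. By hypothesis $y^+(\tau)\in E^+_{\min\tau}$. The cochain $u^--dy^-=u^++dy^+$ has coboundary $c$, and its value on $\sigma$ lies in $E^-_{\max\sigma}\cap E^+_{\min\sigma}=E_{[\sigma]}$.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

\subsection{Local Homotopies}

A linear map between chain groups of an ordered set $X$ is \textbf{local} if it sends each simplex $\sigma$ to a chain supported in $[\sigma]$. Let $\beta_n(M)$ be the least norm of a local map $h:\sC_{n-1}(X)\to\sC_n(X)$ with $\partial h\partial=\partial$, where $|X|=M$. It is non-decreasing in $M$. For such an $h$, every line cocycle $c$ of degree $n$ has the primitive $ch$.

If $f:\sC_{n-2}\to\sC_{n-1}$ is local and $\partial f\partial=\partial$, then $f'\sigma=(\min\sigma)*(\sigma-f\partial\sigma)$ is local on $\sC_{n-1}$ and
\begin{equation}\label{eq:next}
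\partial f'=1-f\partial,\qquad\partial f'\partial=\partial,\qquad\norm{f'}\leq1+\norm{f\partial}.
\end{equation}

\begin{prop}\label{prop:beta}
For $n\geq3$ we have $\beta_n(M)\lesssim\lg^{(n-2)}M$.
\end{prop}
\begin{proof}
Take $X=\{1,\dots,2^N-1\}$. A dyadic interval of level $j$ is an interval $J=[l(J),r(J)]\subset[0,2^N]$ of the form $[2^ji,2^j(i+1)]$. Each $x\in X$ is the midpoint of a unique dyadic interval $P_x$. Let $A_x$ and $B_x$ be its left and right halves.

\smallskip
\emph{Degree three.} For $a<b$ let $\gamma(a,b)$ be the edge path from $a$ to $b$ formed by the maximal dyadic subintervals of $[a,b]$. It has at most $2N$ edges. Put
$$f(a,b)=-a*\gamma(a,b)-\sum_{P_x\subset[a,b]}(l(P_x),x,r(P_x)).$$
Then $\partial f(a,b)=(a,b)-\sum_{a\leq i<b}(i,i+1)$, so $\partial f\partial=\partial$. For $a<b<b'$, the dyadic triangles cancel in $f\partial(a,b,b')$, except for those with $b$ in the interior of $P_x$. So $\norm{f\partial}\leq7N$, and (\ref{eq:next}) gives $\beta_3(2^N-1)\leq7N+1$.

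It remains to prove that for $n\geq4$,
\begin{equation}\label{eq:rec}
\beta_n(2^N-1)\lesssim1+\beta_{n-1}(N+1).
\end{equation}

\emph{An auxiliary complex.} Each flag $\bJ=(J_0\subsetneq\dots\subsetneq J_k)$ of dyadic intervals gives three cells $\bJ^-,\bJ^+,\bJ^0$, of degrees $k,k,k+1$. Their carriers are $[l(J_k),l(J_0)]$, $[r(J_0),r(J_k)]$ and $J_k$ respectively. We set
$$\partial\bJ^\pm=(\partial\bJ)^\pm,\qquad\partial\bJ^0=\bJ^+-\bJ^--(\partial\bJ)^0,$$
with $\partial\bJ=0$ if $k=0$. Each $x\in X$ gives four more cells $e_x,e_x^-,e_x^+,e_x^*$, of degrees $1,2,2,3$ and with carriers $\{x\},A_x,B_x,P_x$. Dropping the index $x$, we set
\begin{align*}
\partial e&=B^--A^+,&\partial e^-&=e+A^0+(B,P)^--(A,P)^-,\\
\partial e^*&=e^+-e^--(B,P)^0+(A,P)^0,&\partial e^+&=e+B^0+(B,P)^+-(A,P)^+.
\end{align*}
Direct substitution gives $\partial^2=0$. For an interval $I\subset X$, the cells with carrier in $I$ span a subcomplex $F(I)$.

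We claim that $F(I)$ is contractible. Let $x$ be the point of $I$ with the largest $2$-adic valuation. Then $I$ lies in the interior of $P_x$. For every flag cell of $F(I)$, the interval $J_k$ has an endpoint in $I$, and so lies in $A_x$ or in $B_x$. We filter $F(I)$ in three steps.
\begin{enumerate}
\item Take $e_x$, the cells $\bJ^+$ with $J_k\subset A_x$, and the cells $\bJ^-$ with $J_k\subset B_x$. They form two cones, with apexes $A_x^+$ and $B_x^-$, joined by an edge.
\item Add the other flag cells. If $J_k\subset A_x$, then $\bJ^-\in F(I)$ if and only if $\bJ^0\in F(I)$. The same holds for $\bJ^+$ if $J_k\subset B_x$. The quotient is contracted by $\bJ^-\mapsto-\bJ^0$ and $\bJ^+\mapsto\bJ^0$ respectively.
\item Add the cells attached to the points $x'\in I\setminus\{x\}$. At least one half of $P_{x'}$ lies in $I$. So $x'$ contributes either $e_{x'}$ and one of $e_{x'}^\pm$, or all four cells. The quotient is a direct sum of acyclic complexes of three fixed types.
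\end{enumerate}
Controlled contractions $s'$ of a subcomplex and $s''$ of the quotient combine to the contraction $s'+s''-s'\theta s''$, where $\theta$ is the off-diagonal part of $\partial$. This proves the claim.

By Lemma \ref{lem:carrier} there are controlled chain maps $\Phi:\sC_*(X)\to F(X)$ and $\Psi:F(X)\to\sC_*(X)$ that respect carriers, and a controlled local $D$ with $1-\Psi\Phi=\partial D+D\partial$.

\smallskip
\emph{The induction.} Let $f$ realize $\beta_{n-1}(N+1)$ on $\{0,\dots,N\}$, and let $f'$ be as in (\ref{eq:next}). The dyadic intervals between $J_0$ and $J_k$ are determined by their levels, so $f$ and $f'$ act on flags. Define $H:F_{n-1}(X)\to F_n(X)$ by
$$H\bJ^\pm=(f'\bJ)^\pm,\qquad H\bJ^0=-(f\bJ)^0,$$
and by zero on the other cells. It respects carriers. As $n\geq4$, all cells of degree $n$ are flag cells. On $\bJ^\pm$ we have $\partial H\partial=\partial$ by (\ref{eq:next}). Moreover,
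$$\partial H\partial\bJ^0=(\partial f'\bJ+f\partial\bJ)^+-(\partial f'\bJ+f\partial\bJ)^--(\partial f\partial\bJ)^0=\partial\bJ^0.$$
Hence $h=D+\Psi H\Phi$ is local and satisfies $\partial h\partial=\partial$. This gives (\ref{eq:rec}).
\end{proof}

\subsection{Gluing}

The \textbf{gaps} of $\Lambda\subset\Z$ are the closed intervals between consecutive points of $\Lambda$.

\begin{lem}\label{lem:glue}
Let the interval $X$ be the union of the gaps of $\Lambda$. Let $c$ be a line cocycle on $X$ of degree $n\geq3$ and norm at most one. If $c$ has primitives of norm at most $\kappa$ on $\Lambda$ and on every gap, then it has a primitive on $X$ of norm $\lesssim1+\kappa$.
\end{lem}
\begin{proof}
For a finite interval $I\subset X$, let $F(I)\subset\sC_*(I)$ be spanned by the simplices that lie in $\Lambda$ or in a gap. If $I\cap\Lambda$ is empty, this is a full simplex. Otherwise, sending each point to a nearest point of $I\cap\Lambda$ is contiguous to the identity in $F(I)$, and has image in a full simplex. So $F(I)$ is contractible.

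A simplex of dimension $n-1\geq2$ lies in at most one of $\Lambda$ and its gaps. The given primitives therefore define a primitive on the union of the $F(I)$. Apply Lemma \ref{lem:carrier} and (\ref{eq:transfer}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $c$ be an equivariant line cocycle with $\norm c\leq1$. On $\Lambda=(R+1)\Z$, every simplex of dimension $n-2$ has diameter greater than $R$. By Lemma \ref{lem:proj}, we may take $y'=y$ in Lemma \ref{lem:split}. So $c$ has a primitive on $\Lambda$ of norm at most $n+1$.

In a gap of $\Lambda$, choose a subset $\Lambda'$ that contains both endpoints, has gaps of length at most $\max(r-1,1)$, and has at most $5(R+1)/(r+1)$ points. The cocycle $c$ vanishes on each gap of $\Lambda'$, since the gap has either length less than $r$ or only two points. On $\Lambda'$ it has a primitive of norm at most $\beta_n(|\Lambda'|)$. The estimate follows from Lemma \ref{lem:glue}, applied twice, Proposition \ref{prop:beta} and Lemma \ref{lem:line}.

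Now let $E$ be irreducible. The averages over $G(S)$ converge weak* to the identity as the finite subtree $S$ grows. So there is a least $r$ such that $E^{G(S)}\neq0$ for some $S$ of diameter $r$. These fixed vectors span an invariant subspace, which must be dense. Hence we may take $R=r$.
\end{proof}

\section{Families of Cocycles on Intervals}\label{sec:fam}

\begin{defn}
A \textbf{family} $g$ of degree $m\geq0$ and size $R$ consists of finitely many intervals $I_\omega\subset[1,R]$ and a real $m$-cocycle $g_\omega$ on each $I_\omega$. A \textbf{primitive} of $g$ is a collection of cochains $v_\omega$ on $I_\omega$ with $dv_\omega=g_\omega$. For $m=0$, we take $v_\omega$ to be the constant value of $g_\omega$, viewed as a function on the empty simplex.
\end{defn}

We extend all these cochains by zero, and use the two norms
$$\norm g=\max_\sigma\Big(\sum_\omega|g_\omega(\sigma)|^2\Big)^{1/2},\qquad\norm g_\Z=\max_\sigma\Big(\sum_\omega\sum_{z\in\Z}|g_\omega(\sigma+z)|^2\Big)^{1/2},$$
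and likewise for $v$. Let $\mu_m(R)$ be the least constant such that every family of degree $m$ and size $R$ has a primitive with $\norm v\leq\mu_m(R)\norm g$. For $m\geq1$, define $\nu_m(R)$ in the same way using $\norm\cdot_\Z$. Both are non-decreasing in $R$.

The same constants apply if each $g_\omega$ takes values in a Hilbert space. Indeed, its values span a finite-dimensional real subspace, in which we may take orthonormal coordinates.

\begin{prop}\label{prop:toFam}
If $E$ is unitary of depth at most $R$ and $n\geq3$, then $\kappa_n(E)\lesssim1+\nu_{n-2}(R+1)$.
\end{prop}
\begin{proof}
For $t-s\geq3$ put
$$\Pi_{s,t}=(P^+_s-P^+_{s+1})(P^-_t-P^-_{t-1}).$$
By Lemma \ref{lem:proj} the two factors commute, so the $\Pi_{s,t}$ are mutually orthogonal projections. By continuity, $P_s^+$ and $P_t^-$ tend strongly to $P_L$ as $s\to-\infty$ and $t\to+\infty$. Telescoping gives
\begin{equation}\label{eq:Q}
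Q_{[a,b]}=\sum_{s<a,\ t>b}\Pi_{s,t}\qquad(a<b).
\end{equation}
In particular $\Pi_{s,t}=0$ if $t-s>R+2$.

Let $c$ and $y$ be as in (\ref{eq:cones}), and let $\theta\in W$ translate $L$ by one. For $3\leq k\leq R+2$, define $g_k=\Pi_{0,k}\,y$ on $I_k=[1,k-1]$. This is a cocycle, because $\Pi_{0,k}$ vanishes on $E^-_{k-1}$ and on $E_1^+$. We have
$$\theta^zg_k(\tau-z)=\Pi_{z,z+k}\,y(\tau)\qquad\text{whenever }\tau-z\subset I_k.$$
Hence $\norm g_\Z\leq1$. Choose a primitive $v$, with $v_k$ valued in the image of $\Pi_{0,k}$ and $\norm v_\Z\leq\nu_{n-2}(R+1)$. Put
$$\tilde v(\rho)=\sum_{k,z}\theta^zv_k(\rho-z).$$
The terms are orthogonal, so $\norm{\tilde v}\leq\norm v_\Z$. By construction $\Pi_{s,t}(y-d\tilde v)(\tau)=0$ whenever $\tau\subset(s,t)$. By (\ref{eq:Q}), Lemma \ref{lem:split} applies to $y'=y-d\tilde v$ on all of $\Z$. We conclude by Lemma \ref{lem:line}.
\end{proof}

\begin{prop}\label{prop:fromFam}
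For $n\geq3$ and $R\geq n$ there is a finite direct sum $E$ of representations $\ell^2(\cP_k)$, $k\leq R+1$, with $\kappa_n(E)\gtrsim\nu_{n-2}(R)$.
\end{prop}
\begin{proof}
Let $g$ be a family of degree $n-2$ and size $R$ with $\norm g_\Z\leq1$. We discard the intervals with one point and translate the others, so that $I_\omega=[1,k_\omega-1]$ with $3\leq k_\omega\leq R+1$. Put $E=\bigoplus_\omega\ell^2(\cP_{k_\omega})$. It suffices to find a primitive with $\norm v_\Z\lesssim\kappa_n^L(E)$.

For $a_0<\dots<a_n$ set
$$\hat g_\omega(a_0,\dots,a_n)=g_\omega(a_1,\dots,a_{n-1})\quad\text{if }a_0\leq0<a_1\text{ and }a_{n-1}<k_\omega\leq a_n,$$
and zero otherwise. This is a cocycle on $\Z$. Indeed, consider an $(n+1)$-simplex. If it has exactly one vertex on each side of $I_\omega$, then $d\hat g_\omega$ reduces to $-dg_\omega$. If it has two on one side and one on the other, two faces cancel and the rest vanish. In all other cases every face vanishes.

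A path $\gamma\in\cP_{k_\omega}$ lying in $L$ extends to an isometry of $\Z$. Let the $(\omega,\gamma)$-coordinate of $c(\sigma)$ be $\hat g_\omega(\gamma^{-1}\sigma)$ for these paths, and zero for all others. Then $c$ is an equivariant line cocycle with $\norm c\leq2$. Let $u$ be an equivariant primitive with $\norm u\leq2\kappa_n^L(E)$.

Consider the path $\gamma=(z,\dots,z+k_\omega)$. Let $\gamma'$, $\gamma''$ and $\gamma'''$ be paths obtained by moving its first vertex, its last vertex, or both, off $L$. For $f\in E^{G(L)}$ put
$$\lambda_{\omega,z}f=\operatorname{Re}\big(f_\omega(\gamma)-f_\omega(\gamma')-f_\omega(\gamma'')+f_\omega(\gamma''')\big).$$
Different pairs $(\omega,z)$ use different coordinates, so $\sum_{\omega,z}|\lambda_{\omega,z}f|^2\leq4\norm f^2$. We have $\lambda_{\omega,0}c=\hat g_\omega$. Moreover, $\lambda_{\omega,0}$ vanishes on $E_{[a,b]}$ if $a\geq1$ or $b\leq k_\omega-1$, since an element of $G([a,b])$ then exchanges the four paths in pairs of opposite sign.

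Consequently, for any $a\leq0$ and $b>R$, the cochain $\tau\mapsto-\lambda_{\omega,0}u(a,\tau,b)$ is a primitive of $g_\omega$ on $I_\omega$. Let $v_\omega$ be its average over $-R<a\leq0$ and $R<b\leq2R$. Fix $\tau$ with $\min\tau=0$. Only $-R\leq z<0$ can give $\tau-z\subset I_\omega$. By equivariance and Jensen's inequality,
$$\sum_{\omega,z}|v_\omega(\tau-z)|^2\leq\frac1{R^2}\sum_{-2R<a'<0<b'<2R}\ \sum_{\omega,z}|\lambda_{\omega,z}u(a',\tau,b')|^2\leq16\norm u^2.\qedhere$$
\end{proof}

\section{Changing the Degree}\label{sec:step}

We show that $\nu_{m+1}$ behaves like $\mu_m$ on a logarithmic scale. First we compare the two norms in the same degree.

\begin{lem}\label{lem:numu}
For $m\geq1$ we have $\nu_m(R)\leq\sqrt2\,\mu_m(2R)$.
\end{lem}
\begin{proof}
The translates of $g$ by $0\leq z<R$ form a family of size $2R$ and norm at most $\norm g_\Z$. Given a primitive $v'=(v'_{\omega,z})$ of it, put $v_\omega(\tau)=R^{-1}\sum_zv'_{\omega,z}(\tau+z)$. This is a primitive of $g$, and
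$$\sum_{\omega,x}|v_\omega(\tau+x)|^2\leq R^{-1}\sum_x\sum_{\omega,z}|v'_{\omega,z}(\tau+x)|^2\leq2\norm{v'}^2,$$
because at most $2R$ values of $x$ contribute to the middle sum.
\end{proof}

\subsection{Stepping Up}

\begin{prop}\label{prop:up}
For $m\geq0$ we have $\nu_{m+1}(4^N)\gtrsim\mu_m(N)$.
\end{prop}
\begin{proof}
Let $g'$ be a family of degree $m$ and size $N$ with $\norm{g'}\leq1$. Write its intervals as $(t,s]$, where $0\leq t<s\leq N$ depend on $\omega$. We write non-negative integers in base $4$, the $j$-th digit being the coefficient of $4^{j-1}$. For a finite set $A$ of them, let $\scl A$ be the highest position at which two elements differ, or $0$ if $A$ is a point. Let $\epsilon_t(a)=\pm1$ be the parity of the digit $t+1$ of $a$. It is constant on $A$ when $\scl A\leq t$.

On flags $A_0\subset\dots\subset A_{m+1}$ of non-empty subsets of $[0,4^s)$, define
$$\tilde g_\omega(A_0,\dots,A_{m+1})=2^{-s}\,\epsilon_t(A_0)\,g'_\omega(\scl A_1,\dots,\scl A_{m+1})\quad\text{if }\scl A_0\leq t<\scl A_1,$$
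and zero otherwise. This is a cocycle. Indeed, count the members with $\scl\leq t$ in a flag of one dimension higher. If there is one, the coboundary is a multiple of $dg'_\omega$. If there are two, the first two faces cancel and the rest vanish. Otherwise all faces vanish. Let $g_\omega$ be the pull-back of $\tilde g_\omega$ under (\ref{eq:sd}). It is a cocycle of degree $m+1$ on $[0,4^s)$.

Let $\sigma$ be a simplex of non-negative integers, and let $z$ be uniform in $[0,4^N)$. By periodicity,
$$\sum_{z'\in\Z}|g_\omega(\sigma+z')|^2=\EE\,\Big|\sum_\pi\pm\,g'_\omega\big(\scl(A_1^\pi+z),\dots,\scl(A^\pi_{m+1}+z)\big)\Big|^2$$
for suitable signs. The arguments of $g'_\omega$ do not depend on $\omega$. Hence $\norm g_\Z\leq(m+2)!$.

Let $v$ be a primitive of $g$. We construct a primitive of $g'$ of norm at most $2^m\norm v_\Z$. Choose $x$ uniformly in $[0,4^N)$. Given $x$, choose $x_1,\dots,x_N$ independently, with $x_j$ uniform among the integers satisfying two conditions:
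\begin{itemize}
\item $x_j$ agrees with $x$ in all digits above $j$;
\item the $j$-th digits of $x_j$ and $x$ lie in different halves $\{0,1\}$, $\{2,3\}$.
\end{itemize}
Then $\scl\{x,x_j\}=j$, and $\scl\{x_i,x_j\}=\max(i,j)$ for $i\neq j$. Moreover $\epsilon_t(x)$ has mean zero and is independent of $(x_j)_{j>t}$. Let a bar denote reduction modulo $4^s$. For $j_1,\dots,j_m\in(t,s]$, put
$$v'_\omega(j_1,\dots,j_m)=-2^s\,\EE\big[\epsilon_t(x)\,v_\omega(\bar x,\bar x_{j_1},\dots,\bar x_{j_m})\big].$$

Let $J=(j_0<\dots<j_m)$ lie in $(t,s]$. In the subdivision of $(\bar x,\bar x_J)$, only two flags have distinct values $\scl A_1,\dots,\scl A_{m+1}$. Therefore
$$2^sg_\omega(\bar x,\bar x_J)=\big(\epsilon_t(x)-\epsilon_t(x_{j_0})\big)\,g'_\omega(J).$$
On the other hand,
$$g_\omega(\bar x,\bar x_J)=v_\omega(\bar x_J)-\sum_i(-1)^iv_\omega(\bar x,\bar x_{J\setminus j_i}).$$
Multiply by $\epsilon_t(x)$ and take expectations. The terms $\epsilon_t(x_{j_0})$ and $v_\omega(\bar x_J)$ drop out by independence, and we get $dv'_\omega=g'_\omega$.

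Finally, given $x$, the law of $x_j-x$ is at most $4$ times the uniform law on $(-4^j,4^j]$. Let $\xi_j$ be independent with these uniform laws. Since $\bar x$ is uniform in $[0,4^s)$, Jensen's inequality gives
$$\sum_\omega|v'_\omega(j_1,\dots,j_m)|^2\leq4^m\,\EE\sum_{\omega,z}|v_\omega(z,z+\xi_{j_1},\dots,z+\xi_{j_m})|^2\leq4^m\norm v_\Z^2.\qedhere$$
\end{proof}

\subsection{Stepping Down}

\begin{prop}\label{prop:down}
For $m\geq0$ we have $\nu_{m+1}(2^N)\lesssim1+\mu_m(N)$.
\end{prop}
\begin{proof}
Let $g$ be a family of degree $m+1$ and size $2^N$ with $\norm g_\Z\leq1$. We may assume $|I_\omega|\geq2$. Put $s_\omega=\lceil\log_2|I_\omega|\rceil$ and $\mu=1+\mu_m(N)$.

\smallskip
\emph{Random blocks.} Split each $I_\omega$ repeatedly, down to points. An interval with $k\geq2$ points is cut at a place chosen uniformly among those that leave at least $k/3$ points on each side. There are at least $k/4$ such places. For $0\leq j\leq s_\omega$, the \textbf{blocks of level $j$} are the maximal intervals of this process with at most $2^j$ points. They partition $I_\omega$, and each has at least $2^j/3$ points. We regard the level as part of the data of a block, and identify points with blocks of level $0$.

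For $A\subset I_\omega$, let $B(A)$ be the block of lowest level containing $A$. Splitting an interval with $k$ points cuts $A$ with probability at most $4\diam A/k$, and the lengths decrease by a factor of at least $3/2$ at each step. Hence for $j\geq1$,
\begin{equation}\label{eq:cut}
\mathbb P\big(B(A)\text{ has level}\geq j\big)\leq24\cdot2^{-j}\diam A.
\end{equation}

Extend $g_\omega$ to a cocycle on the full simplex on the blocks, by averaging over an independent uniform point in each block. Write $\langle a\rangle_j$ for the block of level $j$ containing $a$. The law of a uniform point of $\langle a\rangle_j$ is at most $6$ times the uniform law on $(a-2^j,a+2^j)$. So for every outcome of the splitting, all integers $a_i$ and all levels $j_i$, Jensen's inequality gives
\begin{equation}\label{eq:dom}
\sum_{\omega,z}\big|g_\omega(\langle a_0+z\rangle_{j_0},\dots,\langle a_{m+1}+z\rangle_{j_{m+1}})\big|^2\leq6^{m+2},
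\end{equation}
where undefined terms are omitted.

\smallskip
\emph{A primitive on flags of blocks.} Fix an outcome. Define an $m$-cochain $f_\omega$ on $[0,s_\omega]$, with values in $\ell^2(I_\omega)$, by
$$f_\omega(j_0,\dots,j_m)(a)=g_\omega(a,\langle a\rangle_{j_0},\dots,\langle a\rangle_{j_m}).$$
By the cocycle identity, $df_\omega(J)(a)=g_\omega\big((\langle a\rangle_j)_{j\in J}\big)$. This function of $a$ is constant on the blocks of level $\min J$.

For $1\leq t\leq s_\omega$, let $\Delta_t$ be the average over blocks of level $t-1$ minus the average over blocks of level $t$. These are mutually orthogonal projections of $\ell^2(I_\omega)$. The restriction of $\Delta_tf_\omega$ to $[t,s_\omega]$ is a cocycle. Indexed by the pairs $(\omega,t)$, these cocycles form a Hilbert-valued family of degree $m$ and size $N$. Its norm $\norm\cdot$ is $\lesssim1$ by (\ref{eq:dom}).

Choose a primitive $v'$ of this family with $\norm{v'}\lesssim\mu$ and with $v'_{\omega,t}$ valued in the image of $\Delta_t$. Extend it by zero, and put
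$$\tilde v_\omega=f_\omega-\sum_tdv'_{\omega,t}\qquad\text{on }[0,s_\omega].$$
By orthogonality,
\begin{equation}\label{eq:flag}
\sum_\omega\norm{\tilde v_\omega(J)}^2_{\ell^2(I_\omega)}\lesssim\mu^2\qquad\text{for every }J.
\end{equation}
For $t\leq\min J$ we have $\Delta_t\tilde v_\omega(J)=0$, so $\tilde v_\omega(J)$ is constant on the blocks of level $\min J$. Thus $\tilde v_\omega$ is a real cochain on flags of blocks. Since $d\tilde v_\omega=df_\omega$, it is a primitive of $g_\omega$ on these flags.

\smallskip
\emph{Back to simplices.} Let $\phi$ be the subdivision (\ref{eq:sd}) followed by $A\mapsto B(A)$. It takes values in flags of blocks. By Lemma \ref{lem:carrier} it is homotopic to the inclusion through a controlled $D$, with $D\tau$ supported on the blocks $B(A)$, $A\subset\tau$. By (\ref{eq:transfer}),
$$v_\omega=\EE\,[\tilde v_\omega\phi+g_\omega D]$$
is a primitive of $g_\omega$ on $I_\omega$.

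Fix $\tau$. Then $|v_\omega(\tau+z)|$ is bounded by a constant times a sum of boundedly many terms
$$\EE\,\big|X_\omega\big(B(A_0+z),B(A_1+z),\dots\big)\big|,$$
where the $A_i$ are non-empty subsets of $\tau$ and $X$ is $\tilde v$ or $g$. Fix one such term, and split the expectation according to the tuple $J=(j_i)$ of levels of the blocks.

If $A_i$ is a point then $j_i=0$. Otherwise $2^{j_i}>\diam A_i$, and the excess has a geometric tail by (\ref{eq:cut}). So the tuple $J$ has probability at most $p_J$, for numbers $p_J$ that are independent of $(\omega,z)$ and satisfy $\sum_Jp_J^{1/2}\lesssim1$.

When the levels are $J$, we have $B(A_i+z)=\langle\min A_i+z\rangle_{j_i}$. By Cauchy--Schwarz and (\ref{eq:dom}) or (\ref{eq:flag}), the contribution of $J$ has $\ell^2$-norm $\lesssim p_J^{1/2}\mu$ as a function of $(\omega,z)$. Summing over $J$ gives $\norm v_\Z\lesssim\mu$.
\end{proof}

\section{Proof of Theorems \ref{thm:B} and \ref{thm:C}}\label{sec:BC}

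\subsection{Upper Bounds in Low Degrees}

\begin{prop}\label{prop:low}
We have $\mu_0(R)=\sqrt R$, $\ \mu_1(R)\lesssim\sqrt{\lg R}$, and $\mu_2(R)\lesssim\lg^{(2)}R/\lg^{(3)}R$.
\end{prop}
\begin{proof}
Let $\norm g\leq1$ and put $N=\lceil\lg R\rceil$. For an interval $I\subset[1,R]$, let $o(I)$ be its point of largest $2$-adic valuation, and let $s(I)<N$ be that valuation.

In degree $0$, grouping the indices by $o(I_\omega)$ gives $\mu_0(R)\leq\sqrt R$. The constant $1$ on each of the $R$ one-point intervals gives equality.

In degree $1$, take $v_\omega(a)=g_\omega(o(I_\omega),a)$. If $a\in I$, then $o(I)$ is obtained by rounding $a$ up or down to a multiple of $2^{s(I)}$. So for fixed $a$ it takes at most $2N$ values, and $\norm v^2\leq2N$.

In degree $2$, let $\ell\geq2$ be least with $\ell^\ell\geq N$. For $0\leq s<N$, let $0=s_0\leq s_1\leq\dots\leq s_\ell=s$ be the truncations of $s$ in base $\ell$, that is $s_i=\ell^{\ell-i}\lfloor s/\ell^{\ell-i}\rfloor$. Let $a\in I$ and $s=s(I)$. For $j\leq s$, let $a^{(j)}\in I$ be obtained by rounding $a$ towards $o(I)$ to a multiple of $2^j$. Let $\gamma_I(a)$ be the edge path
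$$a=a^{(s_0)},\ a^{(s_1)},\ \dots,\ a^{(s_\ell)}=o(I).$$
Define $v_\omega(a,b)$ as the value of $g_\omega$ on any $2$-chain in $I=I_\omega$ that bounds the loop $(a,b)+\gamma_I(b)-\gamma_I(a)$. Then $dv_\omega=g_\omega$.

Fix $a<b$ and put $j=s([a,b])$. We divide the intervals $I\supset[a,b]$ into three classes.

If $o(I)\in[a,b]$, then $o(I)=o([a,b])$ and the loop does not depend on $I$. Coning it at $a$ shows that these indices contribute at most $2\ell+1$ to the $\ell^2$-norm.

If $o(I)>b$, then $s>j$. Let $i$ be largest with $s_i\leq j$. Then $s_0,\dots,s_i$ are the truncations $j_0,\dots,j_i$ of $j$, and $p=s_{i+1}$ has fewer than $\ell$ possible values for each $i$. As $p>j$, the two paths merge at $a^{(p)}=b^{(p)}$. The loop therefore bounds the sum of the quadrilaterals
$$\big(a^{(j_h)},b^{(j_h)},b^{(j_{h+1})},a^{(j_{h+1})}\big),\qquad h<i,$$
and the triangle $(a^{(j_i)},b^{(j_i)},a^{(p)})$. The quadrilaterals come from a list of $\ell$ that does not depend on $I$, so they contribute at most $2\ell$. The triangle comes from a list of at most $\ell^2$, and each index uses only one triangle. So the triangles contribute at most $\sqrt{\ell^2}=\ell$.

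The case $o(I)<a$ is symmetric. Hence $\norm v\lesssim\ell\lesssim\lg N/\lg^{(2)}N$.
\end{proof}

\subsection{A Tournament}

Stepping up from degree $0$ only produces square roots. The next family adds up the contributions of many scales in a single coordinate, and shows that the last bound of Proposition \ref{prop:low} is sharp.

\begin{prop}\label{prop:tour}
For large $R$ we have $\mu_2(R)\gtrsim\lg^{(2)}R/\lg^{(3)}R$.
\end{prop}
\begin{proof}
Let $\ell\geq2$, and consider the rooted tree of depth $\ell$ in which every inner node has $\ell^2$ children. Number its $N\leq2\ell^{2\ell}$ nodes from $1$ to $N$ in depth-first preorder. Then the descendants of a node, including the node itself, form an interval that starts at that node.

A \textbf{labelling} $a$ assigns to each inner node $p$ a set $a(p)$ of leaves descending from $p$, with at most one descending from each child of $p$. There are at most $2^{N^2}$ labellings. Let $\scl(a,a')$ be the largest node at which $a$ and $a'$ differ, or $0$ if $a=a'$. Order the labellings lexicographically, starting from the largest node. Then for each $s$, the classes of the equivalence relation $\scl\leq s$ are intervals.

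Let $s$ be a leaf, and let $p_0<\dots<p_\ell=s$ be the path from the root to $s$. Put
$$u_s(a,a')=\sum_{i<\ell}\mathbf 1\big[\scl(a,a')<p_{i+1}\big]\,\Big(\mathbf 1[s\in a(p_i)]-\mathbf 1[s\in a'(p_i)]\Big).$$
The family $g$ consists of the restrictions of $du_s$ to the classes of $\scl\leq s$, for all leaves $s$. A simplex lies in at most one class for each $s$, so we drop the class from the notation.

\smallskip
\emph{We claim that $\norm g\leq2$.} Fix a triple of labellings, and let $j\leq j'$ be the least and greatest values of $\scl$ on its pairs. Suppose that the $i$-th term of $u_s$ contributes to $g_s$ on this triple. Then exactly one pair $\{a,a'\}$ has $\scl(a,a')<p_{i+1}$, and $s$ belongs to exactly one of $a(p_i)$ and $a'(p_i)$. Thus
$$p_i\leq j<p_{i+1}\leq j'\leq s.$$
It follows that $j'$ descends from $p_{i+1}$, and that $p_{i+1}$ is the first node exceeding $j$ on the path from the root to $j'$. So the triple determines $i$, $p_i$, $p_{i+1}$ and $\{a,a'\}$. Each of $a(p_i)$ and $a'(p_i)$ contains at most one descendant of $p_{i+1}$. Hence at most two leaves $s$ contribute, each by $\pm1$.

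\smallskip
\emph{We claim that every primitive $v$ has $\norm v\geq(\ell-1)/2$.} Let each inner node choose one of its children, uniformly and independently. The \textbf{winner} of a node is the leaf reached from it by following the choices. Let $x$ be the labelling in which $x(p)$ is the set of winners of the children of $p$. Note that $x(p)$ depends only on the choices at proper descendants of $p$.

Let $S$ be the winner of the root, with path $p_0,\dots,p_\ell$. Put $x_0=x$, and obtain $x_{i+1}$ from $x$ by emptying the labels of all nodes $\leq p_i$. Then $\scl(x_h,x_{i+1})=p_i<S$ for $h\leq i<\ell$. Hence all the $x_i$ lie in one class for $S$, and
$$u_S(x_i,x_{i+1})=1\quad(0\leq i<\ell),\qquad u_S(x_0,x_\ell)=1.$$
On that class $v_S-u_S$ is a $1$-cocycle, so
\begin{equation}\label{eq:loop}
\sum_{i<\ell}v_S(x_i,x_{i+1})-v_S(x_0,x_\ell)=\ell-1.
\end{equation}

Fix $i$. Condition on the choices at $p_0,\dots,p_{i-1}$, which determine $p_i$, and then on all remaining choices except the one at $p_i$. The latter affects only the labels of $p_0,\dots,p_{i-1}$, and these have been emptied in $x_i$ and $x_{i+1}$. So the pair $(x_i,x_{i+1})$ is determined, while $S$ is uniform among $\ell^2$ distinct leaves. By Cauchy--Schwarz,
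$$\EE\,|v_S(x_i,x_{i+1})|\leq\norm v/\ell.$$
Taking expectations in (\ref{eq:loop}) gives $\ell-1\leq2\norm v$.

We have shown that $\mu_2(2^{N^2})\geq(\ell-1)/4$. Since $\lg^{(2)}(2^{N^2})\lesssim\ell\log\ell$, the proposition follows.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Propositions \ref{prop:toFam} and \ref{prop:down},
$$\kappa_n(E)\lesssim1+\nu_{n-2}(R+1)\lesssim1+\mu_{n-3}(\lceil\lg R\rceil).$$
For $n=3,4,5$, apply Proposition \ref{prop:low}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Lemma \ref{lem:numu} and Proposition \ref{prop:up} give $\mu_{m+1}(2\cdot4^N)\gtrsim\mu_m(N)$. Starting from $\mu_0(N)=\sqrt N$, we get $\mu_1(N)\gtrsim\sqrt{\lg N}$ for large $N$. Starting from Proposition \ref{prop:tour}, we get
$$\mu_m(N)\gtrsim\lg^{(m)}N/\lg^{(m+1)}N\qquad(m\geq2,\ N\text{ large}).$$
Now take $N=\lfloor\log_4(R-1)\rfloor$. By Propositions \ref{prop:fromFam} and \ref{prop:up}, there is a representation $E$ of the required form with
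$$\kappa_n(E)\gtrsim\nu_{n-2}(4^N)\gtrsim\mu_{n-3}(N).$$
Inserting the bounds on $\mu_{n-3}$ proves the theorem.
\end{proof}

The representation $\ell^2(\cP_k)$ has depth at most $k$, since the Dirac mass at a path $\gamma$ is fixed by $G(\gamma)$. So Theorem \ref{thm:C} gives the lower bounds of the Main Theorem. The upper bounds are Theorem \ref{thm:B} and, with $r=0$, Theorem \ref{thm:A}. By the last two proofs, closing the gap for $n\geq6$ amounts to finding the order of $\mu_m$ for $m\geq3$.

\end{document}
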